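\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\newcommand{\ld}{\Delta_\Omega}
\newcommand{\Ob}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\hoo}{H^1_0(\Omega)}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\let\Re\undefined\DeclareMathOperator{\Re}{Re}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}

\title[The focusing cubic NLS outside non-convex obstacles]{The focusing cubic NLS outside non-convex obstacles in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

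\begin{abstract}
We prove scattering for the three-dimensional focusing cubic NLS with Dirichlet boundary conditions, up to and including the Euclidean ground state threshold, outside obstacles that need not be convex, smooth, connected, or non-trapping. All compact star-shaped sets of positive capacity are allowed, as are finite unions of balls with collinear centers. In this generality, every weak solution obeying the energy inequality has finite $L^5_{t,x}$ norm and scatters in $H^s$ for $s<1$. For smooth star-shaped obstacles, and for two balls, we obtain unique strong solutions that scatter in $H^1_0$. We also show that at relative distance $\delta$ below the threshold, the best bound on $\|u\|_{L^5_{t,x}}^5$ is of order $\log(1/\delta)$. Earlier work required a smooth convex obstacle and gave no rate.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ob\subset\R^3$ be a compact set and let $\Omega=\R^3\setminus\Ob$. This paper concerns the long-time behavior of solutions to
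\begin{equation}\label{nls}
iu_t+\ld u=-|u|^2u,\qquad u(0)=u_0\in\hoo,
\end{equation}
where $\ld$ is the Dirichlet Laplacian. We assume throughout that the obstacle $\Ob$ has positive Newtonian capacity; otherwise $\hoo=H^1(\R^3)$ and the obstacle has no effect. The mass and the energy are
\[
M(f):=\int|f|^2\,dx\qtq{and}E(f):=\int\tfrac12|\nabla f|^2-\tfrac14|f|^4\,dx .
\]

If $u$ solves \eqref{nls} outside $\Ob$, then
\begin{equation}\label{scaling}
\mu\, u(\mu^2t,\mu x),\qquad \mu>0,
\end{equation}
solves it outside $\mu^{-1}\Ob$. This operation divides the mass by $\mu$, while the product $E(u)M(u)$ and the $L^5_{t,x}$ norm are unchanged.

Since no regularity is imposed on $\Ob$, we work with weak solutions.

\begin{defn}[Solution]
A \emph{weak solution} on an interval $I$ is a function $u\in C(I;L^2(\Omega))$ that is bounded in $\hoo$ on compact subintervals and satisfies
\[
u(t)=e^{i(t-t_0)\ld}u(t_0)+i\int_{t_0}^te^{i(t-s)\ld}(|u|^2u)(s)\,ds\qquad\text{for all }t,t_0\in I.
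\]
If $u(0)=u_0$ and $E(u(t))\le E(u_0)$ for all $t\in I$, we say that $u$ obeys the \emph{energy inequality}.
\end{defn}

The integral converges in $L^2$ by Sobolev embedding, and weak solutions conserve mass. They exist in every open set.

\begin{thm}[Local existence, {\cite[Theorem 3.3.5]{Caz}}]\label{T:exist}
For each $u_0\in\hoo$, problem \eqref{nls} has a weak solution obeying the energy inequality on $[-T,T]$, where $T>0$ depends only on an upper bound for $\|u_0\|_{H^1}$.
\end{thm}

We next review the large-data theory. Let $Q$ be the ground state on $\R^3$, that is, the positive radial $H^1$ solution of $\Delta Q-Q+Q^3=0$. The data of interest are those with
\begin{align}
E(u_0)M(u_0)&\le E(Q)M(Q),\label{em}\\
\|u_0\|_2\|\nabla u_0\|_2&\le\|Q\|_2\|\nabla Q\|_2.\label{km}
\end{align}
On $\R^3$, solutions scatter when both inequalities are strict \cite{HR,DHR}. The case of equality in \eqref{em} was classified in \cite{DR}, and it includes solutions that do not scatter.

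For a smooth, strictly convex obstacle, Killip, Visan, and Zhang \cite{KVZ} proved scattering in $\hoo$ when both inequalities are strict, together with a bound $\|u\|_{L^5_{t,x}}\le C(M(u_0),E(u_0))$. Other powers were treated in \cite{Yang}, and a second proof was given in \cite{XZZ}. Duyckaerts, Landoulsi, and Roudenko \cite{DLR} then showed that, for the same obstacles, scattering persists when equality holds in \eqref{em}. The right-hand side of \eqref{em} is sharp, in the sense that there are solitary waves whose mass-energy is arbitrarily close to it \cite{Lan}. All these scattering results use Strichartz estimates without loss of derivatives, which are available because the obstacle is strictly convex. For the \emph{defocusing} equation one can treat smooth star-shaped obstacles and some non-trapping generalizations \cite{PV,IP}. See also \cite{LL} for defocusing waves outside weakly trapping obstacles.

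We replace smoothness and convexity by the following condition.

\begin{defn}[Admissible obstacle]\label{D:adm}
The obstacle $\Ob$ is \emph{admissible} if, for some choice of origin, there is a real $3\times3$ matrix $A$ with $\tr A>0$ such that
\[
e^{-sA}\Ob\subseteq\Ob\qquad\text{for all }s\ge0
\]
and no eigenvalue of $A+A^T$ exceeds the sum of the other two.
\end{defn}

The choice $A=\mathrm{Id}$ gives all star-shaped obstacles, including convex polyhedra, flat discs, and bodies with cusps. The choice $A=\diag(1,1,0)$ gives all obstacles whose non-empty horizontal slices are star-shaped about the vertical axis. Examples are dumbbells, finite unions of balls with collinear centers, and pairs of coaxial cylinders. These obstacles trap rays, and the last one traps a two-parameter family of them.

\begin{thm}[Spacetime bounds and scattering]\label{T:main}
Let $\Ob$ be admissible and let $u_0\in\hoo$ satisfy \eqref{em} and \eqref{km}. Then \eqref{nls} has a global weak solution obeying the energy inequality. Every such solution belongs to $L^3_tL^6_x\cap L^5_{t,x}(\R\times\Omega)$, and there are $u_\pm\in\hoo$ such that
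\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\bigl\|(1-\ld)^{s/2}[u(t)-e^{it\ld}u_\pm]\bigr\|_2=0\qquad\text{for }0\le s<1.
\end{equation}
If in addition $E(u_0)M(u_0)\le(1-\delta)E(Q)M(Q)$ with $0<\delta<1$, then
\begin{equation}\label{log}
\|u\|_{L^5_{t,x}(\R\times\Omega)}^5\le C\bigl(\Ob,M(u_0)\bigr)+C_0\log\tfrac1\delta,
\end{equation}
where $C_0$ is an absolute constant.
\end{thm}

Uniqueness and the endpoint $s=1$ follow from any amount of local smoothing. To be precise, suppose that $\Ob$ is the closure of a smooth bounded open set and that for some $\sigma\in(0,\frac14)$,
\begin{equation}\label{LS}
\|\psi e^{it\ld}f\|_{L^2(\R;H^{2\sigma}(\Omega))}\lsm_\psi\|f\|_2\qquad\text{for all }\psi\in C_c^\infty(\R^3).
\end{equation}
This holds for every smooth non-trapping obstacle \cite{BGT}, and so for every smooth star-shaped one. It also holds for two disjoint balls \cite[\S4]{Burq}.

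\begin{thm}[Scattering in the energy space]\label{T:H1}
Let $\Ob$ be a smooth admissible obstacle satisfying \eqref{LS}, and let $u_0\in\hoo$ satisfy \eqref{em} and \eqref{km}. Then \eqref{nls} has a unique global solution in $C(\R;\hoo)\cap L^2_{t,\mathrm{loc}}L^\infty_x$. It conserves energy, obeys the conclusions of Theorem~\ref{T:main}, and satisfies \eqref{scat} with $s=1$.
\end{thm}

For strictly convex obstacles, Theorem~\ref{T:H1} contains the main theorems of \cite{KVZ} and \cite{DLR} and adds the rate \eqref{log}. We do not prove uniqueness or $H^1$ scattering without \eqref{LS}, and we do not treat non-trapping obstacles that fail to be admissible.

The core of the proof is an a priori estimate that involves no restriction on the energy. For $f\in H^1(\R^3)$, define the scale-invariant quantities
\[
\kappa(f):=\frac{\|f\|_2\|\nabla f\|_2}{\|Q\|_2\|\nabla Q\|_2},\quad
q(f):=\frac{\|f\|_2^2\|f\|_4^4}{\|Q\|_2^2\|Q\|_4^4},\quad
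Z(f):=\sup_{|e|=1}\frac{\|f\|_2\,\bigl\|e\cdot\nabla|f|\bigr\|_2}{\|Q\|_2^2}.
\]
All three equal $1$ at $f=Q$.

\begin{thm}[A priori estimate]\label{T:apriori}
Let $\Ob$ be admissible, let $H>0$ and $0<\delta<1$, and let $u$ be a weak solution on an interval $I$ such that
\begin{equation}\label{hyp}
\|\nabla u(t)\|_2\le H,\qquad Z(u(t))\le1,\qquad q(u(t))\le1-\delta\qquad\text{for all }t\in I.
\end{equation}
Then $\|u\|_{L^3_tL^6_x(I\times\Omega)}\le C(\Ob,M(u),H,\delta)$.
\end{thm}

On $\R^3$, a scattering criterion in terms of $q$ alone was obtained by concentration compactness in \cite{DR2}. Our proof uses neither profile decompositions nor Strichartz estimates in $\Omega$. The condition $Z\le1$, which follows from \eqref{em} and \eqref{km}, lets the derivatives in \emph{any two} orthogonal directions dominate the nonlinear term in the virial identity. Far from the origin, a Morawetz weight is strongly convex in just the two angular directions. This observation leads in Section~\ref{S:weight} to a Lipschitz weight that is coercive for the focusing equation on all of $\R^3$. We use it to prove local energy decay in Section~\ref{S:local} and a global interaction Morawetz estimate in Section~\ref{S:inter}.

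In Section~\ref{S:main} we show that a solution can come close to a soliton only during a single bounded time interval, whose length is $O(\log\frac2\delta)$ in the setting of \eqref{log}. This gives Theorem~\ref{T:main}. Theorem~\ref{T:H1} is deduced in Section~\ref{S:H1}.

Several ingredients come from earlier work. The interaction Morawetz identity is from \cite{CKSTT}, and Planchon and Vega \cite{PV} combined it with a one-particle estimate to handle an obstacle. Dodson and Murphy \cite{DM} proved a time-averaged focusing version by averaging the sharp Gagliardo--Nirenberg inequality over translated cutoffs; we use their device with cutoffs of variable size. Su and Zhao \cite{SZ} recently used an explicit convex weight, with time-dependent radius, for the focusing energy-critical equation. Positivity of a transverse virial functional below the ground state was proved for a quadratic system on $\R^5$ by Inui and Nishimura \cite{IN}. The virial argument near the soliton is adapted from \cite{DR}. The notion of a one-pass theorem is due to Nakanishi and Schlag \cite{NS}; we prove ours by testing against free waves, in the spirit of \cite{Tao}.

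Lastly, the logarithm in \eqref{log} cannot be improved.

\begin{prop}\label{P:sharp}
There are absolute constants $c,\delta_0>0$ with the following property. For every obstacle, every $m>0$, and every $0<\delta<\delta_0$, there is a global weak solution obeying the energy inequality and \eqref{km}, with
\[
M(u_0)=m,\qquad E(u_0)M(u_0)\le(1-\delta)E(Q)M(Q),\qquad \|u\|_{L^5_{t,x}}^5\ge c\log\tfrac1\delta.
\]
\end{prop}

The proof is in Section~\ref{S:sharp}. In the absence of an obstacle, logarithmic growth of the scattering norm was established in \cite{DuM} for energy-critical problems and in \cite{Ma} for intercritical NLS.

\section{Preliminaries}

\subsection{Notation and useful lemmas}
Functions on $\Omega$ are extended by zero, and integrals are over $\R^3$ unless we indicate otherwise. We write $B_r=B(0,r)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. We fix a smooth, radial, non-increasing function $\chi$ that equals $1$ on $B_1$ and vanishes outside $B_2$, and set $\chi_r(x)=\chi(x/r)$. The number $\rho\ge1$ is chosen so that $\Ob\subset B_\rho$.

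Put $M_Q:=M(Q)$. The Pohozaev identities read $\|\nabla Q\|_2^2=3M_Q$ and $\|Q\|_4^4=4M_Q$, and therefore
\begin{equation}\label{EM}
\frac{E(f)M(f)}{E(Q)M(Q)}=3\kappa(f)^2-2q(f).
\end{equation}
The sharp Gagliardo--Nirenberg inequality \cite{Wei,Kwong} states that
\begin{equation}\label{GN}
q(f)\le\kappa(f)^3,\qtq{or equivalently,}\|f\|_4^4\le\tfrac43q(f)^{1/3}\|\nabla f\|_2^2,
\end{equation}
with equality only for $f(x)=cQ(\lambda x-x_0)$. In the next lemma, $\nabla_j^\perp$ denotes the gradient in the two variables other than $x_j$.

\begin{lem}[Anisotropic Gagliardo--Nirenberg]\label{L:GN}
In any orthonormal coordinates, every $f\in H^1(\R^3)$ satisfies
\begin{equation}\label{AGN}
\|f\|_4^4\le\tfrac4{M_Q}\|f\|_2\|\partial_1f\|_2\|\partial_2f\|_2\|\partial_3f\|_2\le\tfrac2{M_Q}\|f\|_2\|\partial_jf\|_2\|\nabla_j^\perp f\|_2^2.
\end{equation}
If $0\ne f\in\hoo$, then the first inequality is strict, and so is \eqref{GN}.
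\end{lem}

\begin{proof}
The first inequality is invariant under independent dilations of the three axes. After such a dilation the three derivatives have equal norms, and the inequality becomes \eqref{GN}. Thus its nonzero optimizers are multiples of affine images of $Q$; in particular, they are continuous and vanish nowhere. They do not belong to $\hoo$, whose elements vanish quasi-everywhere on $\Ob$, a set of positive capacity. The second inequality follows from $2ab\le a^2+b^2$.
\end{proof}

Let $J=J(f):=\Im(\bar f\nabla f)/|f|$, with $J=0$ where $f=0$. Almost everywhere,
\begin{equation}\label{polar}
\Re(\partial_jf\,\partial_k\bar f)=\partial_j|f|\,\partial_k|f|+J_jJ_k.
\end{equation}

If $\theta$ is a real function and $S$ is a real symmetric matrix, both smooth and bounded together with their derivatives, then integration by parts gives
\begin{equation}\label{IMS}
\int S\nabla(\theta f)\cdot\nabla(\theta\bar f)=\int\theta^2S\nabla f\cdot\nabla\bar f-\int\theta\dv(S\nabla\theta)|f|^2.
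\end{equation}
Apply this to $|f|$ with $S=e\otimes e$. We find that if $0\le\theta\le1$, $M(f)\le M_Q$, and $Z(f)\le1$, then
\begin{equation}\label{Zcut}
(Z(\theta f)-1)_+\lsm\int|\nabla^2\theta||f|^2.
\end{equation}

\subsection{The virial inequality}
Given a smooth real vector field $X$, let $S_X$ be the symmetric part of $\nabla X$, and set
\begin{align*}
P_X(f)&:=2\Im\int\bar f\,X\cdot\nabla f,\\
V_X(f)&:=\int4S_X\nabla f\cdot\nabla\bar f-(\Delta\dv X)|f|^2-(\dv X)|f|^4.
\end{align*}
The boundary term in the usual virial identity has no meaning for a rough obstacle. We avoid it by using inner variations, as one can for the Pohozaev identity (cf.~\cite{Wag}).

\begin{lem}[Virial inequality]\label{L:virial}
Suppose that $X$ and all its derivatives are bounded, and that the flow $\Phi_s$ of $X$ satisfies $\Phi_{-s}(\Ob)\subseteq\Ob$ for $s\ge0$. Then every weak solution obeys
\[
\int_{t_1}^{t_2}V_X(u(t))\,dt\le P_X(u(t_2))-P_X(u(t_1))\qquad\text{for }t_1\le t_2.
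\]
\end{lem}

\begin{proof}
Let $g\in\hoo$ with $\ld g\in L^2$. Since $\Phi_s(\Omega)\subseteq\Omega$, the function $g_s=g\circ\Phi_{-s}$ lies in $\hoo$ for $s\ge0$. Hence
\[
\|\nabla g_s\|_2^2-\|\nabla g\|_2^2\ge2\Re\langle\nabla g,\nabla(g_s-g)\rangle=-2\Re\langle\ld g,g_s-g\rangle.
\]
Divide by $s$ and let $s\downarrow0$. On the left we change variables, and on the right we use that $(g_s-g)/s\to-X\cdot\nabla g$ in $L^2$. This gives
\[
\int(\dv X)|\nabla g|^2-2S_X\nabla g\cdot\nabla\bar g\ge2\Re\langle\ld g,X\cdot\nabla g\rangle.
\]
Moreover,
\[
\Re\langle\ld g,(\dv X)g\rangle=\int\tfrac12(\Delta\dv X)|g|^2-(\dv X)|\nabla g|^2.
\]
In terms of the antisymmetric operator $\Gamma=2X\cdot\nabla+\dv X$, we have shown that
\begin{equation}\label{rellich}
-2\Re\langle\ld g,\Gamma g\rangle\ge\int4S_X\nabla g\cdot\nabla\bar g-(\Delta\dv X)|g|^2.
\end{equation}

Let a subscript $\eps$ denote mollification in time. Then $u_\eps$ is smooth with values in $\hoo$, and $\ld u_\eps=-i\partial_tu_\eps-(|u|^2u)_\eps\in L^2$. Consequently,
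\[
\tfrac d{dt}P_X(u_\eps)=-2\Re\bigl\langle\ld u_\eps+(|u|^2u)_\eps,\Gamma u_\eps\bigr\rangle.
\]
We insert \eqref{rellich} and let $\eps\to0$, noting that $u_\eps\to u$ in $L^2_{t,\mathrm{loc}}H^1_x$ and $(|u|^2u)_\eps\to|u|^2u$ in $L^2_{t,\mathrm{loc}}L^2_x$. As $2\Re\langle|u|^2u,\Gamma u\rangle=\int(\dv X)|u|^4$, we get $\frac d{dt}P_X(u)\ge V_X(u)$ in distributions. The lemma follows because $P_X(u(t))$ is continuous; indeed, $u$ is continuous in $L^2$ and weakly continuous in $H^1$.
\end{proof}

\subsection{The Euclidean limit}
We need one result on the equation without an obstacle. It is used only in Sections~\ref{S:main} and~\ref{S:sharp}.

\begin{thm}[\cite{DHR,DR}]\label{T:euclid}
Let $U$ be an $H^1$ solution of $iU_t+\Delta U=-|U|^2U$ on $\R^3$ with $E(U)M(U)\le E(Q)M(Q)$ and $\kappa(U(0))<1$. Then $U$ is global, $\kappa(U(t))<1$ for all $t$, and $U$ scatters in $H^1(\R^3)$ in at least one time direction.
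\end{thm}

\begin{lem}\label{L:limit}
Let $u_n$ be global weak solutions outside $\Ob$ that are uniformly bounded in $L^\infty_tH^1_x$, and let $|x_n|\to\infty$. Along a subsequence, $u_n(t,x+x_n)$ converges in $C_{\mathrm{loc}}(\R;L^2_{\mathrm{loc}})$, and weakly in $H^1$ for each $t$, to a solution $U\in C(\R;H^1(\R^3))$ of the Euclidean equation.
\end{lem}

\begin{proof}
On any fixed ball and for large $n$, the translates solve the Euclidean equation, so their time derivatives are bounded in $H^{-1}$. The theorems of Rellich and Arzel\`a--Ascoli give the convergence. The limit is a distributional solution in $L^\infty_tH^1_x$. Such solutions on $\R^3$ are unique and coincide with the strong ones; see \cite[\S\S4.2--4.3]{Caz}.
\end{proof}

\subsection{Coercivity of the energy}
By \eqref{scaling}, we may normalize the mass of a nonzero solution to be $M_Q$; admissibility is preserved under dilations. Conditions \eqref{em} and \eqref{km} then define the set
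\[
\W:=\{f\in\hoo:\ M(f)=M_Q,\ E(f)\le E(Q),\ \kappa(f)\le1\}.
\]
We measure the distance to the solitons by $d(f):=1-q(f)$. This quantity is continuous in time along any weak solution.

We will use the stability estimate of Carlen, Frank, and Lieb \cite[\S5]{CFL}. In our normalization, it says that every real $g\in H^1(\R^3)$ with $M(g)=M_Q$ satisfies
\begin{equation}\label{CFL}
\|\nabla g\|_2^2+M_Q-\|Q\|_4^2\|g\|_4^2\gtrsim\inf_{\xi\in\R^3,\ \pm}\|g\pm Q(\cdot-\xi)\|_{H^1}^2.
\end{equation}

\begin{prop}\label{P:coer}
Let $f\in\W$.
\begin{enumerate}
\item[(i)] We have $d(f)>0$ and $Z(f)\le1$.
\item[(ii)] If $E(f)\le(1-\delta)E(Q)$, then $d(f)\ge\sqrt{\delta/3}$.
\item[(iii)] There is $\xi=\xi(f)\in\R^3$ such that, with an absolute constant,
\[
\bigl\||f|-Q(\cdot-\xi)\bigr\|_{H^1}+\|J(f)\|_2\lsm d(f).
\]
Moreover, $|\xi(f)|\to\infty$ as $d(f)\to0$, uniformly for $f\in\W$.
\item[(iv)] Every weak solution with initial data $f$ that obeys the energy inequality remains in $\W$. At least one such solution is global.
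\end{enumerate}
\end{prop}

\begin{proof}
(i) Lemma~\ref{L:GN} gives $q<\kappa^3\le1$. In arbitrary orthonormal coordinates, put $\zeta^2=\|\partial_3f\|_2^2/M_Q$ and $b=\|\nabla_3^\perp f\|_2^2/M_Q$, with $\zeta\ge0$. Then $\zeta^2+b=3\kappa^2\le3$, while \eqref{AGN} gives $2q\le\zeta b$. By \eqref{EM}, $\zeta^2+b-\zeta b\le1$, that is,
\[
(\zeta-1)(\zeta+1-b)\le0.
\]
If $\zeta>1$, then $b>2$ and so $\zeta^2+b>3$, which is false. Hence $\zeta\le1$, and $Z(f)\le1$ by \eqref{polar}.

(ii) With $s=q^{1/3}$, we have $\delta\le1-3s^2+2s^3=(1-s)^2(1+2s)\le3d^2$ by \eqref{EM} and \eqref{GN}.

(iii) By \eqref{polar} and \eqref{EM},
\[
\|J\|_2^2+\bigl\|\nabla|f|\bigr\|_2^2+M_Q-\|Q\|_4^2\|f\|_4^2\le M_Q(2+2q-4\sqrt q)\le2M_Qd^2.
\]
Now apply \eqref{CFL} to $|f|$. The sign there is determined when $d$ is small because $|f|\ge0$, and otherwise the estimate is trivial. For the last assertion, note that the distance from $Q(\cdot-\xi)$ to the closed subspace $\hoo$ is a positive continuous function of $\xi$.

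(iv) Along the solution, $3\kappa^2\le1+2q$. At a time when $q=1$ we would have $\kappa^3\le q$, contrary to Lemma~\ref{L:GN}. By continuity $q<1$ at all times, and so $\kappa<1$. This bounds the $H^1$ norm, and we may iterate Theorem~\ref{T:exist}.
\end{proof}

\section{A coercive Morawetz weight}\label{S:weight}

Let $a$ be the smooth radial function on $\R^3$ determined by
\[
a''(r)=\langle r\rangle^{-8/7},\qquad a(0)=a'(0)=0.
\]
Its gradient is bounded, and $|\nabla^3a(x)|\lsm\langle x\rangle^{-2}$. As $a''$ is decreasing, $a''\le a'/r\le1$. Using $\Delta^2a=a''''+4a'''/r$, we compute
\begin{equation}\label{bilap}
-\Delta^2a=\tfrac87\bigl(5+\tfrac{13}7r^2\bigr)\langle r\rangle^{-36/7}\ge\langle r\rangle^{-22/7}.
\end{equation}
Set $a_R(x)=R^2a(x/R)$. All constants in this section are absolute.

\begin{prop}\label{P:weight}
There are $c,C>0$ such that the following holds for $0<\delta<1$ and $R\ge C\delta^{-6}$. If $f\in H^1(\R^3)$ satisfies $M(f)\le M_Q$ and $q(f)\le1-\delta$, then
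\[
V_{\nabla a_R}(f)\ge c\int\Bigl(\delta\,\frac{|\nabla f|^2}{\langle x/R\rangle^{8/7}}+\frac{|f|^2}{R^2\langle x/R\rangle^{22/7}}\Bigr)dx-3(Z(f)-1)_+\|f\|_4^4.
\]
\end{prop}

\begin{proof}
Write $w=\langle x/R\rangle$ and $\omega=x/|x|$. Then
\[
S:=\nabla^2a_R=\alpha\,\mathrm{Id}+\beta(\mathrm{Id}-\omega\otimes\omega)\qtq{with}\alpha=w^{-8/7},\quad\beta\ge0.
\]
The trace $\tau=3\alpha+2\beta$ satisfies $\tau\le3$ and $\tau\sim w^{-1}$. Also, $|\nabla S|\lsm R^{-1}w^{-2}$.

By \eqref{polar}, $V_{\nabla a_R}(f)\ge V_{\nabla a_R}(|f|)+4\int\alpha|J|^2$, so we may assume that $f\ge0$. If $Z=Z(f)>1$, then $Z(Z^{-1/2}f)=1$ and
\[
V_{\nabla a_R}(f)=Z\,V_{\nabla a_R}(Z^{-1/2}f)-(1-Z^{-1})\int\tau f^4.
\]
Thus we may also assume that $Z(f)\le1$.

\textbf{Step 1:} A family of cutoffs.

Let $\eta>0$ be small, and define
\[
h(z)=\eta\,w(z)^{-1/7},\qquad \ell(z)=R\,w(z)h(z),\qquad\lambda(z)=\frac1{h(z)\ell(z)}=\frac{w(z)^{-5/7}}{\eta^2R}.
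\]
For $z\in\R^3$, let $\phi_z$ equal $1$ on $B(z,\ell(z))$, vanish outside $B^z:=B(z,(1+h(z))\ell(z))$, and be linear in $|x-z|$ in between. Thus $|\nabla\phi_z|\le\lambda(z)$.

Suppose that $|x-z|\le2\max\{\ell(x),\ell(z)\}$. Since $|\nabla w|\le1/R$ and $|\nabla S|\lsm R^{-1}w^{-2}$, the values of each of $w,h,\ell,\alpha,\tau$ at $x$ and at $z$ differ by a factor $1+O(h(x))$. Moreover,
\begin{equation}\label{Svar}
|S(x)-S(z)|\lsm h(x)\tau(x)\sim\eta\alpha(x).
\end{equation}
In particular, for fixed $x$, both $\{z:\phi_z(x)=1\}$ and $\{z:x\in B^z\}$ lie between two balls centered at $x$ with radii $(1\pm Ch(x))\ell(x)$. Let
\[
d\nu(z)=\frac{1+C_1h(z)}{|B(z,\ell(z))|}\,dz.
\]
If $C_1$ is large and $\eta$ is then taken small, these observations show that for all $x$,
\begin{equation}\label{average}
\begin{gathered}
\int\tau(z)\phi_z(x)^4\,d\nu\ge\tau(x),\qquad\int S(z)\phi_z(x)^2\,d\nu=S(x)+O(\eta\alpha(x)),\\
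\int\alpha(z)\phi_z(x)^2\,d\nu\sim\alpha(x),\qquad\int w(z)^{-22/7}1_{B^z}(x)\,d\nu\lsm w(x)^{-22/7}.
\end{gathered}
\end{equation}

\textbf{Step 2:} The estimate on one ball.

Fix $z\ne0$; in this step all weights are evaluated at $z$. Choose coordinates in which $z/|z|$ is the third basis vector, and put
\[
p_j=\|\phi_z\partial_jf\|_2,\qquad |p|^2=p_1^2+p_2^2+p_3^2,\qquad m=\int_{B^z}f^2\le M_Q.
\]
Since $\|\partial_j(\phi_zf)\|_2\le p_j+\lambda\sqrt m$, Lemma~\ref{L:GN} gives
\[
\|\phi_zf\|_4^4\le\tfrac4{M_Q}\sqrt m\prod_j(p_j+\lambda\sqrt m)\le\tfrac4{M_Q}\|f\|_2\,p_1p_2p_3+C(\lambda|p|^2+\lambda^3m).
\]
It follows that $\|\phi_zf\|_4^4\le N+C(\lambda|p|^2+\lambda^3m)$, where
\[
N:=\min\bigl\{\|f\|_4^4,\ \tfrac4{M_Q}\|f\|_2\,p_1p_2p_3\bigr\}.
\]
We bound $N$ in two ways. From $Z(f)\le1$ we get $N\le4p_1p_2\le2(p_1^2+p_2^2)$. On the other hand,
\[
N^3\le\|f\|_4^4\cdot\tfrac{16}{M_Q^2}\|f\|_2^2\bigl(\tfrac13|p|^2\bigr)^3=q(f)\bigl(\tfrac43|p|^2\bigr)^3,
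\]
and so $N\le\frac43(1-\frac\delta3)|p|^2$. Therefore
\[
\tau N=2\beta N+3\alpha N\le4\beta(p_1^2+p_2^2)+4\alpha|p|^2-\tfrac43\delta\alpha|p|^2.
\]
As $\tau\lambda\lsm\eta^{-2}R^{-1}\alpha$ and $\tau\lambda^3\lsm\eta^{-6}R^{-3}w^{-22/7}$, we arrive at
\[
\tau\|\phi_zf\|_4^4\le4\int\phi_z^2\,S(z)\nabla f\cdot\nabla f\,dx-\Bigl(\frac{4\delta}3-\frac C{\eta^2R}\Bigr)\alpha|p|^2+\frac{Cm}{\eta^6R^3w^{22/7}}.
\]

\textbf{Step 3:} Averaging.

Integrating the last inequality against $d\nu(z)$ and using \eqref{average}, we obtain
\[
\int4S\nabla f\cdot\nabla f-\tau f^4\ge\Bigl(c\delta-C\eta-\frac C{\eta^2R}\Bigr)\int\alpha|\nabla f|^2-\frac C{\eta^6R^3}\int\frac{f^2}{w^{22/7}}.
\]
By \eqref{bilap}, the remaining term in $V_{\nabla a_R}(f)$ is at least $R^{-2}\int w^{-22/7}f^2$. We conclude by taking $\eta$ to be a small multiple of $\delta$ and $R$ at least a large multiple of $\delta^{-6}$.
\end{proof}

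\section{Local energy decay}\label{S:local}

In this section and the next, $u$ satisfies the hypotheses of Theorem~\ref{T:apriori} and has been rescaled so that $M(u)=M_Q$. Implicit constants may depend on $\Ob$, $A$, $H$, and $\delta$, but not on $u$ or $I$.

Multiply $A$ by a positive constant so that $\tr A=2$, and rotate the coordinates to diagonalize $A+A^T$. The eigenvalue condition in Definition~\ref{D:adm} becomes
\[
\tfrac12(A+A^T)=\diag(1-b_1,1-b_2,1-b_3),\qquad0\le b_1\le b_2\le b_3,\quad\textstyle\sum b_j=1.
\]
Write $x'=(x_1,x_2)$ and $\nabla'=(\partial_1,\partial_2)$. Since $b_1,b_2\le\frac12$,
\begin{equation}\label{VA}
V_{Ax}(g)=2\sum_jb_j\bigl(2\|\nabla_j^\perp g\|_2^2-\|g\|_4^4\bigr)\ge2\|\nabla'g\|_2^2-2\|g\|_4^4.
\end{equation}
Applying \eqref{AGN} to $|g|$ shows that $V_{Ax}(g)\ge0$ whenever $Z(g)\le1$.

When $b_3=1$ there may be trapped vertical rays. For this reason, our local energy omits $\partial_3u$ near the obstacle:
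\[
D(f):=\int_{B_{8\rho}}\bigl(|f|^2+|\nabla'f|^2\bigr)+\int_{B_{8\rho}\setminus B_{4\rho}}|\nabla f|^2.
\]

\begin{prop}[Local energy decay]\label{P:LED}
We have $\int_ID(u(t))\,dt\lsm1$.
\end{prop}

For star-shaped obstacles, this is immediate from Proposition~\ref{P:weight} and Lemma~\ref{L:virial} with $X=\nabla a_R$. In general, we must join the field $Ax$ near the obstacle to a multiple of $\nabla a_R$ far away.

\begin{proof}
We will choose three large parameters in the order $L$, $N$, $R$, where $L\ge100\rho$, $N$ is an integer, and $R\ge2^NL$ is large enough for Proposition~\ref{P:weight}. Until a parameter has been chosen, constants do not depend on it.

Fix $t\in I$. Let $f=u(t)$, $\theta=1-\chi_{2\rho}$, and $v=\theta f$, and define
\[
\Lambda=\int_{B_{4\rho}}|f|^2+|f|^4,\qquad T=\int_{B_L}|\nabla'f|^2,\qquad G=\int_{B_R}|\nabla v|^2+R^{-2}|v|^2.
\]
The Sobolev and Hardy inequalities on $B_R$, together with $\|v\|_{H^1}\lsm1$, give
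\begin{equation}\label{hardy}
\|v\|_{L^6(B_R)}^2+\int_{B_R}|x|^{-2}|v|^2+|v|^4\lsm G.
\end{equation}

\textbf{Step 1:} A multiplier vanishing near the obstacle.

Let $Y=(1-\chi_\rho)\nabla a_R$. As $1-\chi_\rho$ is radially non-decreasing,
\[
S_Y\ge(1-\chi_\rho)\nabla^2a_R\ge\theta^2\nabla^2a_R.
\]
Outside $B_{4\rho}$ we have $Y=\nabla a_R$ and $v=f$, while on $B_{4\rho}$ the derivatives of $a_R$ are bounded uniformly in $R$. Hence \eqref{IMS} yields $V_Y(f)\ge V_{\nabla a_R}(v)-C\Lambda$. Moreover, $q(v)\le q(f)$, and $(Z(v)-1)_+\lsm\Lambda$ by \eqref{Zcut}. By Proposition~\ref{P:weight}, there are $C_1,\mu>0$ such that
\begin{equation}\label{step1}
V_Y(f)\ge C_1(2\mu G-\Lambda).
\end{equation}

\textbf{Step 2:} Choosing $L$.

By \eqref{AGN}, $\|\chi_{4\rho}f\|_4^4\lsm\|\nabla'(\chi_{4\rho}f)\|_2^2$, so that $\Lambda\lsm T+\int_{B_{8\rho}}|f|^2$. For fixed $x_3$, we compare $f$ with its mean over the annulus $L/4<|x'|<L/2$, where $f=v$. The inequalities of Poincar\'e and H\"older give
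\[
\int_{|x'|<8\rho}|f|^2\,dx'\lsm L^2\int_{|x'|<L/2}|\nabla'f|^2\,dx'+L^{-2/3}\Bigl(\int_{|x'|<L/2}|v|^6\,dx'\Bigr)^{1/3}.
\]
Integrating over $|x_3|<8\rho$ and using \eqref{hardy}, we find $\Lambda\lsm L^2T+L^{-2/3}G$. We now fix $L$ so large that
\begin{equation}\label{step2}
\Lambda\le CT+\tfrac12\mu G.
\end{equation}

\textbf{Step 3:} Truncating $Ax$.

For $0\le k<N$, let $r_k=2^kL$, $X_k=\chi_{r_k}^2Ax$, and
\[
\mathcal E_k=\int_{r_k\le|x|\le2r_k}|\nabla f|^2+|x|^{-2}|f|^2+|f|^4.
\]
By \eqref{hardy}, $\sum_k\mathcal E_k\lsm G$. Put $g_k=c_k\chi_{r_k}f$, where $c_k=\max\{1,Z(\chi_{r_k}f)\}^{-1/2}$. Then $Z(g_k)\le1$ and $\|g_k\|_{H^1}\lsm1$, while \eqref{Zcut} gives $c_k\gtrsim1$ and $1-c_k\lsm\mathcal E_k$. The integrands of $V_{X_k}(f)$ and $V_{Ax}(\chi_{r_k}f)$ agree on $B_{r_k}$, and the rest of each integral is $O(\mathcal E_k)$. Therefore
\begin{equation}\label{step3}
V_{X_k}(f)\ge V_{Ax}(g_k)-C\mathcal E_k\qtq{and}V_{Ax}(g_k)\ge0.
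\end{equation}

We claim that there is $\gamma>0$, independent of $f$, $k$, $N$, and $R$, such that
\begin{equation}\label{claim}
V_{Ax}(g_k)\ge\gamma\Lambda\qquad\text{whenever }\Lambda\ge\mu G.
\end{equation}
Assume that $\Lambda\ge\mu G$, and let $\lambda_0>0$ be a small constant.

\textbf{Case 1:} $\Lambda\le\lambda_0$. Outside $B_{4\rho}$ we have $|\nabla g_k|\lsm(|\nabla v|+|v|/|x|)1_{B_R}$. Splitting the integral at $|x|=4\rho$, we obtain
\[
\sup_{x_3}\int_{\R^2}|g_k|^2\,dx'\le2\int|g_k||\partial_3g_k|\lsm\Lambda^{1/2}+G^{1/2}\lsm\lambda_0^{1/2}.
\]
If $\lambda_0$ is small enough, the two-dimensional Gagliardo--Nirenberg inequality on horizontal planes now gives $\|g_k\|_4^4\le\frac12\|\nabla'g_k\|_2^2$. By \eqref{VA} and \eqref{step2},
\[
V_{Ax}(g_k)\ge\|\nabla'g_k\|_2^2\gtrsim T\gtrsim\Lambda.
\]

\textbf{Case 2:} $\Lambda>\lambda_0$. Since $\Lambda\lsm1$, it suffices to show that $V_{Ax}$ has a positive infimum on each set of the form
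\[
\Bigl\{g\in\hoo:\ \|g\|_{H^1}\le C,\ \ Z(g)\le1,\ \ \int_{B_{4\rho}}|g|^2+|g|^4\ge c\Bigr\}
\]
with $c>0$. Suppose instead that $V_{Ax}(\varphi_n)\to0$ along a sequence in this set. We may take $\varphi_n\ge0$. Along a subsequence, $\varphi_n\to\varphi$ weakly in $\hoo$ and almost everywhere, and $\varphi\ne0$ by Rellich's theorem. Weak convergence and the Brezis--Lieb lemma \cite{BL} give
\[
V_{Ax}(\varphi_n)=V_{Ax}(\varphi)+V_{Ax}(\varphi_n-\varphi)+o(1).
\]
Weak convergence also shows that for each $j$,
\[
\|\varphi\|_2\|\partial_j\varphi\|_2\le M_Q\qtq{and}\limsup_{n\to\infty}\|\varphi_n-\varphi\|_2\|\partial_j(\varphi_n-\varphi)\|_2\le M_Q.
\]
By \eqref{AGN} and \eqref{VA}, we have $\liminf V_{Ax}(\varphi_n-\varphi)\ge0$, while the strictness in Lemma~\ref{L:GN} gives $V_{Ax}(\varphi)>0$. This contradiction proves \eqref{claim}.

\textbf{Step 4:} Averaging over scales.

Let
\[
X=\frac1N\sum_{k=0}^{N-1}X_k+\frac\gamma{2C_1}Y.
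\]
From \eqref{step1}, \eqref{step3}, and \eqref{claim},
\[
V_X(f)\ge\gamma\Lambda1_{\{\Lambda\ge\mu G\}}+\gamma\mu G-\tfrac\gamma2\Lambda-\tfrac CNG.
\]
Fix $N$ with $C/N\le\gamma\mu/4$, and then fix $R$. Whether or not $\Lambda\ge\mu G$, it follows that $V_X(f)\gtrsim\Lambda+G$. Directly from the definition and \eqref{hardy}, we also have $V_{X_0}(f)\ge2T-C(\Lambda+G)$.

Both $X$ and $X_0$ equal $Ax$ on $B_\rho$. By admissibility, their backward flows map $\Ob$ into itself, and so Lemma~\ref{L:virial} applies. Since $|P_X(u)|+|P_{X_0}(u)|\lsm1$, we get first $\int_I(\Lambda+G)\,dt\lsm1$ and then $\int_IT\,dt\lsm1$. Finally, $D(f)\lsm\Lambda+G+T$, because $R$ is now fixed.
\end{proof}

\section{Proof of Theorem~\ref{T:apriori}}\label{S:inter}

Let $\vartheta=1-\chi_{4\rho}$. The function $v=\vartheta u$ solves
\begin{equation}\label{veq}
iv_t+\Delta v+|v|^2v=F:=2\nabla\vartheta\cdot\nabla u+(\Delta\vartheta)u+(\vartheta^3-\vartheta)|u|^2u
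\end{equation}
on $I\times\R^3$. The forcing is supported in the closure of $\mathcal A=B_{8\rho}\setminus B_{4\rho}$. By Sobolev embedding on $\mathcal A$ and the $H^1$ bound,
\begin{equation}\label{Fbound}
\|F\|_2^2+\|v\|_{H^1(\mathcal A)}^2\lsm D(u).
\end{equation}

\textbf{Step 1:} The interaction Morawetz estimate.

Fix $R=R(\delta)$ as in Proposition~\ref{P:weight}. Let $J=J(v)$ and $j=2\Im(\bar v\nabla v)=2|v|J$, and consider the bounded function
\[
\mathcal I(t)=\iint\nabla a_R(x-y)\cdot j(t,x)\,|v(t,y)|^2\,dx\,dy.
\]
Equation \eqref{veq} implies
\begin{gather*}
\partial_t|v|^2=-\dv j+2\Im(\bar vF),\\
\tfrac d{dt}P_X(v)=V_X(v)+2\Re\langle F,2X\cdot\nabla v+(\dv X)v\rangle.
\end{gather*}
We use the second identity with $X=\nabla a_R(\cdot-y)$. Estimating the terms containing $F$ by \eqref{Fbound}, we find
\begin{align*}
\mathcal I'(t)&=\int|v(y)|^2\,V_{\nabla a_R}\bigl(v(\cdot+y)\bigr)\,dy\\
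&\quad-\iint\nabla^2a_R(x-y)j(x)\cdot j(y)\,dx\,dy+O(D(u)).
\end{align*}
To justify this computation, regard $F-|v|^2v\in L^\infty_tL^2_x$ as the source in a linear equation and mollify in $x$. Every term of the resulting identity is continuous with respect to the solution in $H^1$ and the source in $L^2$, so one may pass to the limit.

By \eqref{polar}, replacing $v$ by $|v|$ in the first integral leaves a term quadratic in $J$. After symmetrizing in $x$ and $y$, the sum of this term and the second integral (with its sign) equals
\[
2\iint\nabla^2a_R(x-y)\,\Xi\cdot\Xi\,dx\,dy\ge0,\qquad\Xi=|v(y)|J(x)-|v(x)|J(y).
\]
We apply Proposition~\ref{P:weight} to $|v|(\cdot+y)$, noting that $(Z(v)-1)_+\lsm D(u)$ by \eqref{Zcut}. The result is
\[
\mathcal I'(t)\ge c\int|v(y)|^2\,\bigl\||v|\bigr\|_{H^1(B(y,2))}^2\,dy-CD(u).
\]
Partition $\R^3$ into unit cubes $\mathcal C_k$, and put $m_k=\|v\|_{L^2(\mathcal C_k)}^2$ and $h_k=\bigl\||v|\bigr\|_{H^1(\mathcal C_k)}^2$. Integrating in time and using Proposition~\ref{P:LED}, we conclude that
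\begin{equation}\label{IM}
\int_I\sum_km_k(t)h_k(t)\,dt\lsm1.
\end{equation}

\textbf{Step 2:} The region away from the obstacle.

By H\"older and Sobolev, $\int_{\mathcal C_k}|v|^{18/5}\lsm m_k^{3/5}h_k^{6/5}$. As $\sum h_k\lsm1$,
\[
\bigl\||v|^2v\bigr\|_{6/5}^2\lsm\Bigl(\sum_km_k^{3/5}h_k^{6/5}\Bigr)^{5/3}\le\Bigl(\sum_km_kh_k\Bigr)\Bigl(\sum_kh_k^{3/2}\Bigr)^{2/3}\lsm\sum_km_kh_k.
\]
Also, $\|F\|_{6/5}^2\lsm D(u)$ by \eqref{Fbound}. The Euclidean endpoint Strichartz inequality \cite{KT}, together with \eqref{IM} and Proposition~\ref{P:LED}, now gives
\[
\|v\|_{L^2_tL^6_x}\lsm1+\bigl\||v|^2v\bigr\|_{L^2_tL^{6/5}_x}+\|F\|_{L^2_tL^{6/5}_x}\lsm1.
\]
Since $v$ is bounded in $L^\infty_tL^6_x$, it is bounded in $L^3_tL^6_x$.

\textbf{Step 3:} The region near the obstacle.

Dilating the axes separately in Sobolev's inequality gives $\|g\|_6^3\lsm\prod_j\|\partial_jg\|_2$. Hence
\[
\|\chi_{4\rho}u\|_6^3\lsm\|\nabla'(\chi_{4\rho}u)\|_2^2\lsm D(u),
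\]
which is integrable in time by Proposition~\ref{P:LED}. As $u=v+\chi_{4\rho}u$, the theorem follows.\qed

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

Let $\mathcal U$ denote the class of global weak solutions with $u(t)\in\W$ for all $t$. For $u\in\mathcal U$, write $d(t)=d(u(t))$ and $\xi(t)=\xi(u(t))$, as in Proposition~\ref{P:coer}. Theorem~\ref{T:apriori} applies on any interval where $d$ is bounded away from zero. It remains to understand the times at which $d$ is small.

\begin{lem}[Time spent near a soliton]\label{L:near}
If $d_0>0$ is small enough, depending on $\Ob$, then the following holds. Let $u\in\mathcal U$ satisfy $d(t)\le d_0$ on an interval $I$. Then $I$ is bounded, and $|\xi(t_2)-\xi(t_1)|\le1$ for all $t_1,t_2\in I$. If also $E(u(t))\le(1-\delta)E(Q)$ on $I$, then $|I|\le C\log(2/\delta)$ with an absolute constant $C$.
\end{lem}

\begin{proof}
Implicit constants in this proof are absolute. Let $L$ be a large absolute constant; $d_0$ will be chosen after $L$.

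Fix $t_1<t_2$ in $I$, and move the origin to $\xi(t_1)$. By Proposition~\ref{P:coer}(iii), the obstacle lies outside $B_{3L}$ if $d_0$ is small. The field $X=\chi_L(x)x$ then vanishes on the obstacle, so Lemma~\ref{L:virial} applies to it.

Consider a time $t\in I$ at which $|\xi(t)|\le2$, and write $|u|=Q_\xi+h$, where $Q_\xi=Q(\cdot-\xi)$ and $\|h\|_{H^1}\lsm d$. By \eqref{GN}, and since $d\le\frac12$,
\[
V_x(|u|)=4\bigl\|\nabla|u|\bigr\|_2^2-3\|u\|_4^4\ge3\bigl(q^{-1/3}-1\bigr)\|u\|_4^4\ge d\,\|u\|_4^4\ge2M_Qd.
\]
Because $e^{it}Q_\xi$ is a standing wave on $\R^3$, we have $V_X(Q_\xi)=V_x(Q_\xi)=0$. The coefficients of $V_{X-x}$ are supported in $|x|\ge L$ and are bounded uniformly in $L$. Thus
\[
|V_{X-x}(|u|)|=|V_{X-x}(Q_\xi+h)-V_{X-x}(Q_\xi)|\lsm(\eps_L+d)d,
\]
where $\eps_L\to0$ as $L\to\infty$. Also, $V_X(u)=V_X(|u|)+O(d^2)$ by \eqref{polar}, because $\|J\|_2\lsm d$. For $L$ large and $d_0$ small, we conclude that
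\begin{equation}\label{nearV}
V_X(u(t))\ge M_Qd(t)\qtq{and}|P_X(u(t))|\lsm Ld(t).
\end{equation}
The truncated center of mass $\bar x(t)=M_Q^{-1}\int X|u|^2$ satisfies
\begin{equation}\label{center}
|\bar x'(t)|\lsm\|u\|_2\|J\|_2\lsm d(t)\qtq{and}|\bar x(t)-\xi(t)|\le\tfrac1{10},
\end{equation}
again for $L$ large and $d_0$ small. We now fix $L$.

Suppose that $|\xi|\le2$ on $[t_1,t]\subseteq I$. Lemma~\ref{L:virial} and \eqref{nearV} give $\int_{t_1}^td(s)\,ds\lsm d_0$, and then \eqref{center} gives $|\xi(t)|\le\frac15+Cd_0\le1$. As $u$ is continuous in $L^2$, we also have $\limsup_{s\to t}|\xi(s)-\xi(t)|\le\frac1{10}$ at every $t\in I$, provided $d_0$ is small. A continuity argument therefore shows that $|\xi|\le1$ on all of $[t_1,t_2]$. In particular, \eqref{nearV} holds there, and so
\begin{equation}\label{intd}
\int_{t_1}^{t_2}d(t)\,dt\le C\bigl(d(t_1)+d(t_2)\bigr)\qquad\text{for all }t_1<t_2\text{ in }I.
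\end{equation}

If $I$ were unbounded, \eqref{intd} would give times $t_n\in I$ with $d(t_n)\to0$. Since $\xi(t_n)$ is bounded, this contradicts Proposition~\ref{P:coer}(iii).

For the last assertion, we may take $I=[t_0-T,t_0+T]$ with $T\ge1$. By \eqref{intd}, the function $\varphi(s)=\int_{t_0-s}^{t_0+s}d(t)\,dt$ satisfies $\varphi\le C\varphi'$ on $[0,T]$ and $\varphi(T)\le C$. Proposition~\ref{P:coer}(ii) gives $\varphi(1)\ge\sqrt\delta$. Hence $e^{(T-1)/C}\sqrt\delta\le C$, which is the desired bound.
\end{proof}

Fix a sufficiently small $d_0$. We show next that a solution which leaves the neighborhood of the solitons does not come back.

\begin{lem}[One pass]\label{L:pass}
There is $d_1=d_1(\Ob)\in(0,d_0)$ such that if $u\in\mathcal U$, $t_-\le t_+$, and $d(t_\pm)\le d_1$, then $d(t)\le d_0$ on $[t_-,t_+]$.
\end{lem}

\begin{proof}
Suppose not. After translating in time, we find $u_n\in\mathcal U$ and $t_n^-<0<t_n^+$ such that, with the obvious notation,
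\[
d_n(t_n^\pm)\to0,\qquad d_n\le d_0\text{ on }[t_n^-,0],\qquad d_n(0)=d_0.
\]
Let $x_n=\xi_n(t_n^-)$. By Proposition~\ref{P:coer}(iii), $|x_n|\to\infty$. Let $U$ be the Euclidean limit given by Lemma~\ref{L:limit}.

\textbf{Step 1:} $U$ is nonzero and scatters forward in time.

By Lemma~\ref{L:near}, $|\xi_n(t)-x_n|\le1$ on $[t_n^-,0]$. As $d_0$ is small,
\begin{equation}\label{conc}
\|u_n(t)\|_{L^2(B(x_n,2))}\ge\tfrac12\|Q\|_{L^2(B_1)}\qquad\text{for }t_n^-\le t\le0.
\end{equation}
In particular, $U\ne0$.

Put $r_n=u_n(0,\cdot+x_n)-U(0)$. By weak convergence, $\limsup\kappa(r_n)\le1$, so \eqref{GN} gives $E(r_n)\ge0$ for large $n$. By the Brezis--Lieb lemma, $E(u_n(0))=E(U)+E(r_n)+o(1)$. Therefore $E(U)\le E(Q)$. We also have $M(U)\le M_Q$ and $q(U(0))\le1-d_0$, and so $\kappa(U(0))<1$ by \eqref{EM}. Thus Theorem~\ref{T:euclid} applies to $U$.

If a subsequence of $t_n^+$ or of $t_n^-$ converged to some $s\in\R$, then $|U(s)|$ would be an $L^2_{\mathrm{loc}}$ limit of translates of $Q$. It would then be zero or a translate of $Q$. The first option contradicts conservation of mass, and the second contradicts $\kappa(U(s))<1$. Hence $t_n^\pm\to\pm\infty$.

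Now \eqref{conc} shows that $\|U(t)\|_{L^2(B_2)}\gtrsim1$ for all $t\le0$, so $U$ does not scatter backward in time. By Theorem~\ref{T:euclid}, $e^{-it\Delta}U(t)\to U_+$ in $H^1$ as $t\to+\infty$, and $U_+\ne0$.

\textbf{Step 2:} Testing against a free wave.

Choose $\psi\in C_c^\infty(\R^3)$ with $\langle U_+,\psi\rangle=1$. With $\vartheta$ as in \eqref{veq}, set
\[
\beta_n(t)=\bigl\langle\vartheta u_n(t),[e^{it\Delta}\psi](\cdot-x_n)\bigr\rangle,
\]
where $e^{it\Delta}$ is the Euclidean propagator. By \eqref{veq}, $(i\partial_t+\Delta)(\vartheta u_n)$ is bounded in $L^\infty_tL^1_x$ uniformly in $n$. The dispersive estimate therefore gives $|\beta_n'(t)|\le C_\psi t^{-3/2}$ for $t>0$. Moreover,
\[
\lim_{T\to\infty}\lim_{n\to\infty}\beta_n(T)=\lim_{T\to\infty}\langle U(T),e^{iT\Delta}\psi\rangle=1.
\]
Taking first $T$ and then $n$ large, we find that $|\beta_n(t)|\ge\frac12$ for all $t\ge T$. On the other hand, Proposition~\ref{P:coer}(iii) gives
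\[
|\beta_n(t_n^+)|\lsm\|Q\|_1\bigl\|e^{it_n^+\Delta}\psi\bigr\|_\infty+d_n(t_n^+)\|\psi\|_2\to0.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The case $u_0=0$ is trivial. Otherwise, we rescale so that $u_0\in\W$; the rescaled obstacle is determined by $\Ob$ and the original mass. By Proposition~\ref{P:coer}(iv), global solutions obeying the energy inequality exist, and they all belong to $\mathcal U$. Let $u$ be one of them.

Let $I$ be the convex hull of $\{t:d(t)\le d_1\}$, which may be empty. By Lemma~\ref{L:pass}, $d\le d_0$ on $I$, and so $I$ is bounded by Lemma~\ref{L:near}. Its complement consists of at most two intervals. On these, \eqref{hyp} holds with $H=\|\nabla Q\|_2$ and with $d_1$ in place of $\delta$, by Proposition~\ref{P:coer}(i). Using Theorem~\ref{T:apriori} there and Sobolev embedding on $I$, we obtain
\[
\int_\R\|u(t)\|_6^3\,dt\le C(\Ob)+C|I|<\infty,
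\]
where the second constant is absolute. Since $\|u\|_5^5\le\|u\|_2^{1/2}\|u\|_6^{9/2}\lsm\|u\|_6^3$ on $\W$, the same bound holds for $\|u\|_{L^5_{t,x}}^5$. The estimate on $|I|$ in Lemma~\ref{L:near} now gives \eqref{log}.

Finally, $|u|^2u\in L^1_tL^2_x$, so the Duhamel formula shows that $e^{-it\ld}u(t)$ has limits $u_\pm$ in $L^2$ as $t\to\pm\infty$. As $e^{-it\ld}u(t)$ is bounded in $\hoo$, these limits belong to $\hoo$, and \eqref{scat} follows by interpolation.
\end{proof}

\section{Proof of Theorem~\ref{T:H1}}\label{S:H1}

We use the following consequence of the estimates of Blair, Smith, and Sogge \cite[\S2]{BSS}. If $\tilde\Omega\subset\R^3$ is a smooth bounded domain and $2<r<\infty$, then on $[0,1]\times\tilde\Omega$,
\begin{equation}\label{BSS}
\|w\|_{L^2_tL^r_x}\lsm\|w\|_{L^2_tH^1_0}+\|(i\partial_t+\Delta_{\tilde\Omega})w\|_{L^2_{t,x}}.
\end{equation}
Indeed, for $\frac1p=s=\frac12-\frac1r$ they bound $\|w\|_{L^p_tL^r_x}$ by the norms of $w$ in $L^2_tH^{s+1/2}$ and of $(i\partial_t+\Delta_{\tilde\Omega})w$ in $L^2_tH^{s-1/2}$, where the Sobolev spaces are those of the Dirichlet Laplacian. No geometric hypothesis is needed for this.

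\begin{lem}\label{L:lin}
If $\Ob$ is smooth and \eqref{LS} holds, then
\[
\|e^{it\ld}f\|_{L^2_tL^\infty_x(\R\times\Omega)}\lsm\bigl\|(1-\ld)^{\frac{1-\sigma}2}f\bigr\|_2\le\|f\|_2^\sigma\|f\|_{H^1_0}^{1-\sigma}.
\]
\end{lem}

\begin{proof}
Let $u=e^{it\ld}f$. For $f$ in the domain of $\ld$, we may apply \eqref{LS} to $f$ and to $\ld f$. Elliptic regularity then bounds $\psi u$ in $L^2_tH^{2+2\sigma}$ by $\|(1-\ld)f\|_2$. Interpolating with \eqref{LS} gives
\[
\|\psi u\|_{L^2_tH^{1+\sigma}}\lsm\bigl\|(1-\ld)^{\frac{1-\sigma}2}f\bigr\|_2.
\]
We normalize the right-hand side to be $1$. Then $F=[\Delta,\chi_\rho]u$ is bounded in $L^2_tH^\sigma$ and has compact support in $x$.

On $\tilde\Omega=\Omega\cap B_{3\rho}$ we have $(i\partial_t+\Delta)(\chi_\rho u)=F$. Apply \eqref{BSS} to $(1-\Delta_{\tilde\Omega})^{\sigma/2}(\chi_\rho u)$ on each interval $[k,k+1]$, with $r>3/\sigma$. The operator $(1-\Delta_{\tilde\Omega})^{-\sigma/2}$ maps $L^r$ to $L^\infty$, as its kernel is dominated by the Euclidean one. Squaring and summing over $k$, we obtain $\|\chi_\rho u\|_{L^2_tL^\infty_x}\lsm1$.

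The function $(1-\chi_\rho)u$ solves the linear equation on $\R^3$ with source $-F$ and with initial data bounded in $H^{1-\sigma}\subset H^{1/2+\sigma}$. By Strichartz and Sobolev,
\begin{equation}\label{euclinf}
\|e^{it\Delta}g\|_{L^p_tL^\infty_x}\lsm\|g\|_{H^{1/2+\sigma}}
\end{equation}
for $p=2$ and for $p>2$ close to $2$. This controls the contribution of the initial data.

Let $F_k=F1_{[k,k+1]}(t)$. We claim that its contribution to the Duhamel integral has norm $O(\langle j-k\rangle^{-3/2}\|F_k\|_{L^2_tH^\sigma})$ in $L^2([j,j+1];L^\infty)$. For $|j-k|\ge2$, this follows from the dispersive estimate and the compact support of $F$. For $|j-k|\le1$, it follows from \eqref{euclinf} with $p>2$, the dual Euclidean local smoothing estimate
\[
\Bigl\|\int e^{-is\Delta}F_k(s)\,ds\Bigr\|_{H^{1/2+\sigma}}\lsm\|F_k\|_{L^2_tH^\sigma},
\]
and the Christ--Kiselev lemma \cite{CK}. Young's inequality for sequences completes the proof.
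\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:H1}]
We have $\||u|^2u\|_{L^1_tH^1_0}\lsm\|u\|_{L^2_tL^\infty_x}^2\|u\|_{L^\infty_tH^1_0}$, with a similar estimate for differences. By Lemma~\ref{L:lin}, the contraction mapping argument produces a solution in $C_tH^1_0\cap L^2_tL^\infty_x$ on any interval around $0$ on which $\|e^{it\ld}u_0\|_{L^2_tL^\infty_x}$ is small enough in terms of $\|u_0\|_{H^1}$. Uniqueness in this class follows from Gronwall's inequality in $L^2$. The solution continues as long as its $L^2_tL^\infty_x$ norm stays finite. Since $|u|^2u\in L^1_tH^1_0$ and $u_t\in L^\infty_tH^{-1}$ locally in time, the usual computation shows that energy is conserved. By rescaling and Proposition~\ref{P:coer}(iv), $u$ is bounded in $\hoo$ on its lifespan.

For a compact subinterval $I$ of the lifespan, put $W(I)=\|u\|_{L^2_tL^\infty_x(I\times\Omega)}$. Lemma~\ref{L:lin} and the Duhamel formula give
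\[
W(I)\lsm1+\bigl\||u|^2u\bigr\|_{L^1_tL^2_x}^\sigma\bigl\||u|^2u\bigr\|_{L^1_tH^1_0}^{1-\sigma}\lsm1+\|u\|_{L^3_tL^6_x(I\times\Omega)}^{3\sigma}W(I)^{2-2\sigma}.
\]
By a continuity argument, $W(I)\lsm1$ whenever $\|u\|_{L^3_tL^6_x(I\times\Omega)}$ is small. Subdividing, we see that $W$ is finite on every interval on which the $L^3_tL^6_x$ norm is finite.

This applies to bounded intervals by Sobolev embedding, so $u$ is global. Theorem~\ref{T:main} then shows that it applies to $\R$. Hence $|u|^2u\in L^1(\R;\hoo)$, and $u$ scatters in $\hoo$.
\end{proof}

\section{Proof of Proposition~\ref{P:sharp}}\label{S:sharp}

As in \cite[\S7]{KVZ}, we place a perturbed soliton far from the obstacle. By \eqref{scaling}, we may assume that $m=M_Q$.

Let $\lambda=1-\sqrt\delta$, and let $U$ be the Euclidean solution with $U(0,x)=\lambda^{3/2}Q(\lambda x)$. Then $M(U)=M_Q$, $\kappa(U(0))=\lambda<1$, and
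\[
E(U)/E(Q)=3\lambda^2-2\lambda^3=1-\delta(1+2\lambda)<1-\delta.
\]
In particular, $U$ is global. For $0\le t\le1$, the Euclidean flow maps are uniformly Lipschitz on a fixed $H^1$ neighborhood of $\{e^{i\theta}Q:\theta\in\R\}$. As $\|U(0)-Q\|_{H^1}\lsm\sqrt\delta$, iteration gives
\[
\|U(t)-e^{it}Q\|_{H^1}\lsm e^{Ct}\sqrt\delta\le\delta^{1/4}\qquad\text{for }0\le t\le\tfrac1{4C}\log\tfrac1\delta,
\]
provided $\delta$ is small. Thus $\|U\|_{L^5_{t,x}}^5\gtrsim\log\frac1\delta$.

Take $|x_n|\to\infty$ and $\phi_n=c_n(1-\chi_\rho)U(0,\cdot-x_n)$, where $c_n\to1$ is chosen so that $M(\phi_n)=M_Q$. Then $\phi_n(\cdot+x_n)\to U(0)$ in $H^1$. For large $n$, we therefore have $\phi_n\in\W$ and $E(\phi_n)\le(1-\delta)E(Q)$. Let $u_n$ be a global solution with data $\phi_n$, as provided by Proposition~\ref{P:coer}(iv). By Lemma~\ref{L:limit} and uniqueness on $\R^3$, a subsequence of $u_n(t,x+x_n)$ converges to $U$ almost everywhere. Fatou's lemma yields
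\[
\liminf_{n\to\infty}\|u_n\|_{L^5_{t,x}}^5\ge\|U\|_{L^5_{t,x}}^5\gtrsim\log\tfrac1\delta
\]
along this subsequence, and the proposition follows by taking $n$ large.\qed

\end{document}
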